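\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\lcm}{{\rm LCM}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Corrected power law and far tail of the attractor period distribution for critical Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the logarithmically binned distribution of attractor periods $L\le\exp[(\ln N)^2/18]$ in critical Kauffman networks with $N$ nodes and $K=2$, $3$ or $4$ inputs per node. The period is that of the longest attractor or of a uniformly chosen attractor state. The proof is for the full network, complex relevant components included. Over a range extending beyond every power of $N$, the density is of order $N^{-1/3}L^{-1}(\ln L)^{-1/4}\exp(2\sqrt{\ln L})$. This establishes the exponent $-1$ proposed by Greil and Bassler, gives the amplitude, and shows that the power law has a correction exceeding every power of $\ln L$. We also prove that, in the far tail, periods above $e^y$ have probability $\exp[-\Theta(y^{3/2}/\sqrt N)]$. Hence the mean period grows exponentially with $N$, however the attractors are weighted.
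\end{abstract}
\maketitle

Random Boolean networks were introduced by Kauffman as models of gene regulation \cite{kauffman}. Their nodes switch between two states according to fixed rules, and their attractors represent the persistent patterns of activity of the system. Critical networks, in which small perturbations neither grow nor decay on average, have attractor periods that vary enormously between realizations.

Greil and Bassler \cite{gb} argued that these periods follow a power law with exponent $-1$. They replaced the relevant part of the network by independent simple loops and checked the exponent by sampling the least common multiple ($\lcm$) of the loop lengths. Here we obtain the distribution for the network itself, with no assumption about its components.

Consider $N$ synchronously updated nodes, each with $K\in\{2,3,4\}$ inputs drawn independently and uniformly from all nodes. Each entry of each truth table is independently $1$ with probability $\gamma$, where $2K\gamma(1-\gamma)=1$ is the condition for criticality. For $K=2$ this is the standard ensemble of 16 equally likely functions. Let $L_{\min}$ and $L_{\max}$ be the shortest and longest attractor periods of a realization. We write $L$ for either $L_{\max}$ or the period of a state drawn uniformly from all states on attractors; the results hold for both choices.

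Fix a binning factor $b>1$. The letters $c,C$ denote positive constants that depend only on $K$ and $b$ and may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. Throughout, $N$ is large, $n=N^{1/3}$ and $\beta=\ln n$. For $0<\ln x\le\beta^2/2$ define $s\ge0$ and $\kappa$ by
\begin{equation}
\int_0^\beta te^{-st}\,dt=\ln x,\qquad \kappa=\int_0^\beta e^{-st}\,dt. \label{saddle}
\end{equation}
Our first result is that there is a constant $x_0$ such that
\begin{equation}
\Pr(x<L\le bx)\asymp N^{-1/3}\,x^se^{\kappa}\kappa^{s\kappa-3/2}
\qquad\text{for } x_0\le x\le e^{(\ln N)^2/18}. \label{main}
\end{equation}
In particular,
\begin{equation}
\Pr(x<L\le bx)\asymp N^{-1/3}\,\frac{e^{2\sqrt{\ln x}}}{(\ln x)^{1/4}}
\qquad\text{for } \ln x_0\le\ln x\le\Big(\frac{\ln N}{6\ln\ln N}\Big)^2. \label{power}
\end{equation}
Our second result is that, for $N^{1/3}(\ln N)^{4/3}\le y\le cN$,
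\begin{equation}
e^{-Cy^{3/2}/\sqrt N}\le\Pr(L_{\min}\ge e^y)\le\Pr(L_{\max}\ge e^y)\le e^{-cy^{3/2}/\sqrt N}. \label{tail}
\end{equation}
Consequently, for $0<q\le1$ and $N\ge N_0(q)$,
\begin{equation}
e^{cq^3N}\le\E L_{\min}^q\le\E L_{\max}^q\le e^{Cq^3N}. \label{mean}
\end{equation}

We proceed in four stages. First, we define the relevant components and review earlier work. Second, we compare the network with a system of independent loops. Third, we calculate the period distribution of those loops, which gives Eqs.~(\ref{main}) and (\ref{power}). Finally, we prove Eqs.~(\ref{tail}) and (\ref{mean}) and discuss the scope of the results.

\medskip

A node is declared \emph{frozen} if its function becomes constant when the values of the nodes already frozen are substituted, the other inputs being treated as independent variables. This is repeated as long as possible, and the outcome does not depend on the order. Let $M$ be the number of nonfrozen nodes. From each of them draw one arrow for each of its nonfrozen inputs, pointing to that input. A node is \emph{relevant} if it can be reached along arrows from a directed cycle. Let $V$ be the number of relevant nodes. After a transient these nodes evolve autonomously and determine all others. Their periodic states therefore correspond one to one, with equal periods, to those of the network.

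A connected component of the relevant nodes is a \emph{loop} if each of its nodes has one outgoing arrow, and is \emph{complex} otherwise. A loop is even or odd according to its number of inverting nodes. Its \emph{full period} is its length $\ell$ in the first case and $2\ell$ in the second. The period of every loop state divides the full period, and some state attains it. The fraction of states with a shorter period is at most $2\cdot2^{-\ell/2}$, since such a state is determined by a block of at most $\ell/2$ bits.

Power-law period distributions were observed numerically in Refs.~\cite{bl,bp}. For $K=2$ the mean period is known to grow faster than any power of $N$ \cite{lynch,kmd}, and single complex components can have very long cycles \cite{kd}. The scales $M\sim N^{2/3}$ and $V\sim N^{1/3}$ were found in Refs.~\cite{sk,kmd}, and the distribution of $M$ was studied in Ref.~\cite{ss}. We use the node-by-node freezing process of Refs.~\cite{kmd,ss}, but derive the bounds that we need.

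More is known for $K=1$, where the network is a random mapping. There the typical period is $\exp[(1/8+o(1))\ln^2N]$ and the mean is $\exp(N^{1/3+o(1)})$ \cite{schmutz,bav}. Bavisetty \emph{et al.}\ \cite{bav} name the full distribution and the extension to $K=2$ as next steps. The $K=1$ results rest on the theory of the order of a random permutation, for which local limit and large deviation estimates also exist \cite{sz}. From that theory we borrow Poisson tilting and the comparison of an $\lcm$ with a product, the latter due to Erd\H{o}s and Tur\'an \cite{et}. For $K\ge2$ the additional difficulty is that the events in Eq.~(\ref{power}) are rare, so complex components must be controlled conditionally on them. We do this through an exact monotonicity property, Eq.~(\ref{mono}) below.

\medskip

We begin with the \emph{number of nonfrozen nodes}. A function with $j$ free inputs is nonconstant with probability $\theta_j=1-\gamma^{2^j}-(1-\gamma)^{2^j}$. If values are assigned to all but a fraction $u$ of the nodes, a fresh node is thus nonconstant with probability
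\[
g(u)=\sum_{j=1}^K\binom Kj u^j(1-u)^{K-j}\theta_j .
\]
At criticality $\theta_1=1/K$ and $\theta_2=2/K-1/(2K^2)$. Moreover $\theta_K<1$, and $\theta_3=1471/2048$ for $K=4$. Hence $\theta_1\le\theta_j<j/K$ for $2\le j\le K$, and there is $a\in(0,1]$ with
\begin{equation}
au^2\le u-g(u)\le Cu^2,\qquad g(u)\ge u/K\qquad(0\le u\le1). \label{g}
\end{equation}

To \emph{hold} a node means to forbid it to freeze, without looking at its inputs or function. Let $M_r$ be the number of nonfrozen nodes when $r$ given nodes are held, so that $M_0=M$. We claim that
\begin{equation}
\Pr(M_r\ge m)\le e^{-cm^3/N^2}\qquad\text{if } m>0,\ m^2\ge4rN/a. \label{M}
\end{equation}
Substitute the frozen values one at a time. Given the history, the surviving nodes that are not held are independent and conditioned only on being nonconstant. When the number of unsubstituted nodes falls from $m'$ to $m'-1$, each survives with probability $g((m'-1)/N)/g(m'/N)$. Their number can therefore be realized as the number of points below $g(m'/N)$ among $N-r$ independent uniform points of $[0,1]$. The process stops when this number equals $m'-r$.

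Add $r$ more uniform points, and let $G(t)$ count the points below $t$. If $M_r\ge m$, then Eq.~(\ref{g}) shows that, for some $t\ge t_0=g(m/N)$,
\[
\frac{G(t)}{Nt}\ge\Big(1-\frac rm\Big)\Big(1+\frac{am}N\Big)\ge1+\frac{am}{2N}.
\]
The left side is a martingale as $t$ decreases. Doob's inequality for its exponential gives the Chernoff bound $\exp[-Nt_0(am/2N)^2/3]$, and $Nt_0\ge m/K$. This proves Eq.~(\ref{M}). In particular, $\E M\le Cn^2$.

Write $u=m/N$ on the event $M=m$. Calculating in two ways the probability that $M=m$ and node 1 is nonfrozen gives $\Pr(M=m)\,u=\Pr(M_1=m)\,g(u)$. Dividing by $g(u)$ and summing over $m\ge1$, we find
\begin{equation}
\Pr(M=0)=\E\big[u/g(u)-1;\ M\ge1\big]\le C\,\E M/N\le C/n. \label{M0}
\end{equation}

Next consider the \emph{number of relevant nodes}. Condition on the frozen nodes and their values, with $M=m\ge1$. This imposes on each remaining node only that it is nonconstant, so these nodes are independent. Each has $j$ arrows with probability $\binom Kju^j(1-u)^{K-j}\theta_j/g(u)$, and the targets are independent and uniform among the $m$ nodes. The probability of a single arrow is $\rho\ge1-Ku$, and that of $1+i$ arrows is at most $(Cu)^i/i!$.

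For a given set of $v$ nodes to be the relevant set and to have $v+d$ arrows, three things are necessary. The set must emit $v+d$ arrows, which has probability at most $(Cuv)^d/d!$. These arrows must map onto the set. The number of such maps is at most $v!\binom{v+d}{d}v^d\le v!\,(Kv^2)^d/d!$, and each has probability $m^{-v-d}$. Lastly, the first arrows of the other nodes must form no cycle among those nodes, which has probability $v/m$ by Cayley's formula for forests. Multiplying by $\binom mv$ gives
\begin{equation}
\Pr(V=v,\ v+d\text{ relevant arrows}\mid M=m)\le\frac{2v}m\,e^{-v^2/2m}\,\frac{(Cv^3/N)^d}{(d!)^2}. \label{count}
\end{equation}
Since $\sum_{d\ge0}z^d/(d!)^2\le e^{2\sqrt z}$, there is a constant $C_1$ such that
\begin{equation}
\Pr(V=v\mid M=m)\le\frac{2v}m\,e^{-v^2/4m}\qquad\text{for }v\ge C_1m^2/N. \label{V}
\end{equation}

Let $X$ be the event that there is a complex component, that is, $d\ge1$. Then
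\begin{equation}
\E[V\mid M=m]\le C\Big(\frac{m^2}N+\sqrt m\Big),\qquad
\Pr(X\mid M=m)\le\frac{Cm^{3/2}}N,\qquad
\E[V1_X\mid M=m]\le\frac{Cm^2}N. \label{X}
\end{equation}
The first bound follows from Eq.~(\ref{V}). If $m>n^2$, the second is trivial and the third follows from the first. If $m\le n^2$, both follow by summing Eq.~(\ref{count}), using $\sum_{d\ge1}z^d/(d!)^2\le ze^{2\sqrt z}$ and $v^3/N\le(v/\sqrt m)^3$ in the exponent.

We now come to the \emph{joint distribution of loops and complex components}. Let $R$ be the number of nodes in loops. Let $\Gamma$ be the union of the complex components with their functions, up to relabeling, and let $\pi(r,\Gamma)$ be the probability that $R=r$ and the complex part is $\Gamma$. A loop configuration $\omega$ specifies the numbers $\omega_{\ell\pm}$ of even and odd loops of each length. Its total number of nodes is $|\omega|$.

Given the set of loop nodes and the inputs and functions of all other nodes, every permutation of the loop nodes and every choice of inversions is equally likely. Cauchy's formula for cycle types therefore gives
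\begin{equation}
\Pr(\omega,\Gamma)=w(\omega)\,\pi(|\omega|,\Gamma),\qquad
w(\omega)=\prod_{\ell,\pm}\frac{(2\ell)^{-\omega_{\ell\pm}}}{\omega_{\ell\pm}!}. \label{factor}
\end{equation}
The key property is
\begin{equation}
\pi(r+1,\Gamma)\le\pi(r,\Gamma)\qquad\text{for all }r\ge0\text{ and all }\Gamma. \label{mono}
\end{equation}
To prove it, recall that a uniform permutation of a nonempty set has on average one fixed point. Hence $\pi(r+1,\Gamma)/N$ is the probability that $R=r+1$, the complex part is $\Gamma$, and node 1 forms a loop by itself. Hold node 1, reveal all other nodes, and put $u=M_1/N$. The event just described is the intersection of an event $F$ for the other nodes with the event that node 1 is nonconstant and has itself as its only nonfrozen input. The latter has conditional probability $K\theta_1(1-u)^{K-1}/N=(1-u)^{K-1}/N$.

Suppose instead that $F$ occurs and node 1 is constant, which has conditional probability $1-g(u)$. No other relevant node has an arrow to node 1 or to an irrelevant node. The additional freezing thus leaves all other relevant components intact, and it creates no cycle. So $R=r$, and the complex part is still $\Gamma$. By Eq.~(\ref{g}),
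\[
\pi(r,\Gamma)\ge\E[1-g(u);F]\ge\E[(1-u)^{K-1};F]=\pi(r+1,\Gamma).
\]

The size of $\pi$ is fixed by two further estimates. For some constant $\epsilon>0$,
\begin{equation}
\Pr(R=0)\le C/n,\qquad\qquad\pi(r,\emptyset)\ge c/n\quad\text{for }0\le r\le\epsilon n. \label{flat}
\end{equation}
For the first, note that $\Pr(R\ge1)$ equals the mean number of loops of length one, again by Eq.~(\ref{factor}). Condition on the nonfrozen set, of size $m\ge1$. A nonfrozen node $i$ is such a loop if it has a single arrow, pointing to itself, and cannot be reached from a cycle avoiding $i$. These two events are independent, and the first has probability $\rho/m$. If the second fails, then $i$ lies in a complex component. Summing over $i$ and using Eq.~(\ref{X}),
\[
\Pr(R\ge1\mid M=m)\ge\rho\,\big(1-\E[V1_X\mid M=m]/m\big)\ge1-Cm/N.
\]
The first estimate now follows from Eq.~(\ref{M0}) and $\E M\le Cn^2$.

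For the second, Eq.~(\ref{M}) gives $\Pr(M<\delta n^2)\ge1-e^{-c\delta^3}$. If $\delta$ is a small constant, Eq.~(\ref{X}) shows that, given this event, with probability at least $1/2$ there is no complex component and $V\le n$. Hence $\sum_{r\le n}\pi(r,\emptyset)\ge c$. The terms are nonincreasing and at most $C/n$. For small $\epsilon$, those with $r\le\epsilon n$ account for at most half of this lower bound. Some later term is then at least $c/n$, and so are all earlier ones.

These facts \emph{reduce the network to independent loops}. Put $\nu=\lfloor\epsilon n/20\rfloor$ and call a loop short if $\ell\le\nu$. If $\omega$ consists of short loops and $\omega'$ of long ones, Eqs.~(\ref{factor}) and (\ref{mono}) give
\begin{equation}
\Pr(\omega+\omega',\Gamma)\le w(\omega)\Pr(\omega',\Gamma). \label{dom}
\end{equation}
The probability $\eta_r$ that a permutation of $r$ objects has no short cycle obeys $r\eta_r=\sum_{j=0}^{r-\nu-1}\eta_j$, with $\eta_0=1$. By induction $\eta_r\le1/(\nu+1)$ for $r\ge1$. Thus
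\[
\sum_{\omega',\Gamma}\Pr(\omega',\Gamma)\le\Pr(R=0)+1/\nu\le C/n.
\]

Let $\Lambda(\omega)$ be the $\lcm$ of the full periods in $\omega$. For a finite nonempty set $\mathcal D$ of positive integers, put $L_{\mathcal D}(\omega)=\max_{D\in\mathcal D}\lcm(\Lambda(\omega),D)$. Call $\omega$ \emph{regular} if $|\omega|\le\epsilon n$ and the sum of $2^{-\ell/2}$ over its loops is at most $30$. Then, with sums over configurations of short loops,
\begin{equation}
\frac cn\sum_{\substack{\omega\text{ regular}\\ x<\Lambda(\omega)\le bx}}w(\omega)
\ \le\ \Pr(x<L\le bx)\ \le\
\frac Cn\,\sup_{\mathcal D}\sum_{x<L_{\mathcal D}(\omega)\le bx}w(\omega). \label{sandwich}
\end{equation}
For $L=L_{\max}$, the lower bound follows from Eqs.~(\ref{factor}) and (\ref{flat}). The upper bound follows from Eq.~(\ref{dom}), with $\mathcal D$ the set of attractor periods of the subsystem $(\omega',\Gamma)$.

For a uniform attractor state, the components have independent states. In a regular configuration all loops have their full period with probability at least $c$, so the lower bound persists. For the upper bound, mark each short loop by its actual period. The weight still factorizes over the marked types, and the weight of the loops with full period is at most $w$. The configurations of the other short loops have total weight at most $\exp(\sum_\ell2\cdot2^{-\ell/2}/\ell)\le C$. Their periods can be combined with that of $(\omega',\Gamma)$ into a single number $D$. This proves Eq.~(\ref{sandwich}) in both cases.

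\medskip

It remains to \emph{evaluate the loop sums}. From Eq.~(\ref{saddle}) we have $\kappa\le\beta$, $s\kappa\le1$ and $\kappa\asymp\min(\beta,1/s)\asymp\sqrt{\ln x}$. By the choice of $x_0$ we may thus assume that $\kappa$ is large. Comparing sums with integrals, and using $\ln\nu=\beta+O(1)$, gives
\begin{equation}
\kappa':=\sum_{\ell\le\nu}\ell^{-1-s}=\kappa+O(1),\qquad
\sum_{\ell\le\nu}\frac{\ln\ell}{\ell^{1+s}}=\ln x+O(\kappa),\qquad
\sum_{\ell\le\nu}\frac{\ln^2\ell}{\ell^{1+s}}=O(\kappa^3). \label{sums}
\end{equation}
Let $Q$ be the law under which the $\omega_{\ell\pm}$ with $\ell\le\nu$ are independent Poisson variables with means $\ell^{-1-s}/2$. Let $\Pi$ be the product of the loop lengths, and let $e^\Delta$ be the ratio of $\Pi$ to their $\lcm$. Then
\[
w(\omega)=e^{\kappa'}\Pi^sQ(\omega)\asymp e^\kappa\Lambda^se^{s\Delta}Q(\omega).
\]
Since $\Lambda\le L_{\mathcal D}$, Eq.~(\ref{main}) follows from Eq.~(\ref{sandwich}) once we show, uniformly in $\mathcal D$, that
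\begin{align}
\E_Q[e^{s\Delta};\ x<L_{\mathcal D}\le bx]&\le C\kappa^{s\kappa-3/2},\label{up}\\
\E_Q[e^{s\Delta};\ x<\Lambda\le bx,\ \omega\text{ regular}]&\ge c\kappa^{s\kappa-3/2}.\label{low}
\end{align}

The factor $\kappa^{s\kappa}$ comes from \emph{common divisors}. We first prove
\begin{equation}
\E_Qe^{s\Delta}\le C\kappa^{s\kappa}. \label{mgf}
\end{equation}
Condition on there being $k\ge1$ loops. Their lengths can be generated as $\ell_i=\prod_{p\le\nu}p^{\alpha_{p,i}}$, where $p$ runs over primes and the exponents are independent with $\Pr(\alpha_{p,i}=j)=(1-p^{-1-s})p^{-j(1+s)}$, by conditioning on all $\ell_i\le\nu$. This event is decreasing in the exponents, while
\[
\Delta=\sum_p\delta_p\ln p,\qquad\delta_p=\sum_i\alpha_{p,i}-\max_i\alpha_{p,i},
\]
is increasing. By Harris' inequality \cite{harris}, an increasing and a decreasing function of independent variables are nonpositively correlated. Dropping the conditioning therefore gives an upper bound.

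For $p\le k$ we use
\[
\E p^{s\delta_p}\le(\E p^{s\alpha_{p,1}})^k=\Big(1+\frac{1-p^{-s}}{p-1}\Big)^k\le\exp\frac{sk\ln p}{p-1}.
\]
For $p>k$ we use $\delta_p\le\sum_{i<j}\alpha_{p,i}\alpha_{p,j}$ and $p^{s\delta_p}-1\le s\,\delta_p\,p^{s\sum_i\alpha_{p,i}}\ln p$, which give
\[
\E p^{s\delta_p}-1\le sk^2\ln p\,\Big(\sum_jjp^{-j}\Big)^2(1-1/p)^{-k}\le\frac{Csk^2\ln p}{p^2}.
\]
The estimates $\sum_{p\le k}\ln p/(p-1)=\ln k+O(1)$ and $\sum_{p>k}\ln p/p^2=O(1/k)$ bound the product over $p$ by $(Ck)^{sk}\le(C_2^k\,k!)^s$, for a constant $C_2$. Define $A$ by $A^{1-s}=\kappa'(2C_2)^s$. Averaging over $k$ and applying H\"older's inequality,
\[
\E_Qe^{s\Delta}\le e^{-\kappa'}\sum_{k\ge0}\Big(\frac{A^k}{k!}\Big)^{1-s}(2^{-k})^s\le2e^{A-\kappa'}.
\]
Since $s\le1/\kappa$, we have $A-\kappa'=s\kappa\ln\kappa+O(1)$. This proves Eq.~(\ref{mgf}).

The factor $\kappa^{-3/2}$ comes from \emph{large prime factors}. Put $z=e^{\kappa/6}$, and call a loop \emph{adjustable} if its length is $jp$, with $j\le z$ and $p$ a prime in $(z,z^2]$. This representation is unique, and $jp\le e^{\kappa/2}\le\sqrt n\le\nu$. The number $h$ of adjustable loops is Poisson with mean of order $\kappa$. We can therefore choose a range $H=[c\kappa,C\kappa]$ so wide that
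\begin{equation}
\E_Q[e^h;\ h\notin H]\le e^{-c\kappa}. \label{h}
\end{equation}
Let $\mathcal G$ denote all information about $\omega$ except the values $p_1,\dots,p_h$ of these primes. Given $\mathcal G$, the primes are independent with probabilities proportional to $p^{-1-s}$, each at most $C/z$. Put $Y=\sum_i\ln p_i$. For $h\in H$ and an interval $I$ of length $\ln b$,
\begin{equation}
\begin{aligned}
Q(Y\in I\mid\mathcal G)&\le C\kappa^{-3/2}&&\text{for every }I,\\
Q(Y\in I\mid\mathcal G)&\ge c\kappa^{-3/2}&&\text{for }I\text{ within }O(\kappa^{3/2})\text{ of }\E_Q[Y\mid\mathcal G].
\end{aligned}\label{llt}
\end{equation}

To see this, use the prime number theorem in the form $\sum_{p\le t}1/p=\ln\ln t+\text{const}+O(e^{-c\sqrt{\ln t}})$ \cite{ten}. By partial summation, the distribution function of $\ln p_i$ is within $O(e^{-c\sqrt\kappa})$ of that of the density proportional to $e^{-st}/t$ on $[\kappa/6,\kappa/3]$. This density is at least $c/\kappa$. Coupling by quantiles thus replaces $Y$ by a sum of continuous variables, with an error that tends to zero uniformly as $\kappa\to\infty$. The local limit theorem states that the density of a standardized sum of independent copies of a variable with bounded density and finite variance converges uniformly to the Gaussian density \cite{petrov}. The convergence is also uniform in our parameter $s\kappa\in[0,1]$: after division by $\kappa$, the summands have a fixed bounded support and densities that are uniformly bounded above, below and in variation. This gives Eq.~(\ref{llt}).

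Let $\Lambda'$, $\Delta'$ and $L'$ be the values of $\Lambda$, $\Delta$ and $L_{\mathcal D}$ after every adjustable length $jp$ is replaced by $j$. They are determined by $\mathcal G$, and $\Delta'\le\Delta$ and $L'\le L_{\mathcal D}$. Let $J$ count the $p_i$ that divide $L'$ or equal an earlier $p_{i'}$. Only these can increase $\Delta$, so $e^{s\Delta}\le e^{s\Delta'+J}$. If $J=0$, then
\begin{equation}
\Delta=\Delta',\qquad L_{\mathcal D}=L'e^Y. \label{split}
\end{equation}
Indeed, restoring the primes multiplies each $\lcm(\Lambda',D)$ by at most $e^Y$, and multiplies the largest by exactly $e^Y$. If $h\in H$ and $\ln L'=O(\kappa^2)$, then each $p_i$, given the earlier ones, contributes to $J$ with probability $O(\kappa^2/z)$. Hence
\begin{equation}
\E_Q[e^J;\ J\ge1\mid\mathcal G]\le C\kappa^3/z. \label{J}
\end{equation}

We can now prove the \emph{upper bound} (\ref{up}). Only $L'\le bx$ contributes, so $\ln L'=O(\kappa^2)$. By Eqs.~(\ref{llt})--(\ref{J}), the contribution of $h\in H$ is at most $C\kappa^{-3/2}\E_Qe^{s\Delta}$. For $h\notin H$, delete the adjustable loops. This lowers $s\Delta$ by at most $h$ and leaves a configuration independent of $h$. By Eq.~(\ref{h}), the contribution is at most $e^{-c\kappa}\E_Qe^{s\Delta}$. Equation~(\ref{mgf}) completes the proof.

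For the \emph{lower bound} (\ref{low}), take $\mathcal D=\{1\}$. Each of the following five events is determined by $\mathcal G$ and has probability at least $0.9$:
\begin{enumerate}
\item[(i)] $h\in H$;
\item[(ii)] the nonadjustable loops have total length at most $10\nu$;
\item[(iii)] their sum of $2^{-\ell/2}$ is at most $25$;
\item[(iv)] $\big|\E_Q[\ln\Pi\mid\mathcal G]-\ln x\big|\le C\kappa^{3/2}$;
\item[(v)] $\kappa\ln\kappa-C\kappa\le\Delta'\le\kappa^{3/2}$.
\end{enumerate}
Here (i) follows from Eq.~(\ref{h}), (ii) and (iii) from Markov's inequality, and (iv) from Eq.~(\ref{sums}) and Chebyshev's inequality.

For (v), let $Z_d$ be the number of loop lengths divisible by $d$. It is Poisson with mean $\mu_d\le\kappa'/d$, and $\Delta=\sum_p\sum_{j\ge1}(Z_{p^j}-1)_+\ln p$. Since $\E_Q(Z_d-1)_+\le\min(\mu_d,\mu_d^2)$, we have $\E_Q\Delta=O(\kappa\ln\kappa)$, and Markov's inequality gives the upper limit in (v). In the other direction, $\Delta'\ge\sum_{p\le\kappa}(Z_p-1)\ln p$. For these primes
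\[
\mu_p\ge p^{-1-s}(\kappa'-\ln p-1)\ge(\kappa-2\ln p-C)/p,
\]
so the sum has mean at least $\kappa\ln\kappa-C\kappa$. Its variance is $\sum_{p,p'\le\kappa}\mu_{\lcm(p,p')}\ln p\ln p'=O(\kappa\ln^2\kappa)$, and Chebyshev's inequality gives the lower limit.

With probability at least $1/2$ all five events occur. Then $\omega$ is regular, since the $O(\kappa)$ adjustable lengths lie between $z$ and $\sqrt n$. Also $e^{s\Delta}\ge c\kappa^{s\kappa}$, and
\[
\ln\Lambda'+\E_Q[Y\mid\mathcal G]=\E_Q[\ln\Pi\mid\mathcal G]-\Delta'+O(1)=\ln x+O(\kappa^{3/2}).
\]
By Eqs.~(\ref{llt})--(\ref{J}), the conditional probability of $x<\Lambda\le bx$ is at least $c\kappa^{-3/2}-C\kappa^3/z$. This proves Eq.~(\ref{low}), and with it Eq.~(\ref{main}).

To deduce Eq.~(\ref{power}), put $s_0=(\ln x)^{-1/2}$. In the stated range $s_0\beta\ge2\ln(1/s_0)$. The first integral in Eq.~(\ref{saddle}) equals $s^{-2}[1-(1+s\beta)e^{-s\beta}]$ and decreases with $s$, so $3s_0/4\le s\le s_0$. Hence $e^{-s\beta}\le s_0^{3/2}$, which gives $\kappa=1/s+O(1)$ and $\kappa^{s\kappa}\asymp\kappa$. The solution $s$ minimizes the convex function $s\ln x+\kappa(s)$, so
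\[
2\sqrt{\ln x}-O(1)\le s\ln x+\kappa\le s_0\ln x+1/s_0=2\sqrt{\ln x}.
\]
Substitution in Eq.~(\ref{main}) gives Eq.~(\ref{power}).

\medskip

We turn to the \emph{far tail}. Since $L_{\max}\le2^V$, a period of at least $e^y$ requires $V\ge y$. By Eq.~(\ref{M}), the event $M\ge\sqrt{yN/C_1}$ has probability at most $\exp(-cy^{3/2}/\sqrt N)$. For smaller $M$, Eq.~(\ref{V}) bounds the conditional probability of $V\ge y$ by $2N\exp(-cy^{3/2}/\sqrt N)$. As $y^{3/2}/\sqrt N\ge\ln^2N$, the upper bound in Eq.~(\ref{tail}) follows.

For the lower bound we use a subnetwork that has only long attractors and very few two-input nodes. It combines two standard digital circuits, a frequency divider and a serial counter. With $\tau_0\equiv1$ and $\oplus$ denoting exclusive or, the divider is
\[
\sigma_i(t+1)=\sigma_i(t)\oplus\tau_{i-1}(t),\qquad
\tau_i(t+1)=\sigma_i(t)\wedge\tau_{i-1}(t),\qquad i=1,\dots,k.
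\]
Each stage passes on every second pulse that it receives. On every attractor, therefore, $\tau_k(t)=1$ on exactly one residue class modulo $2^k$, which we take to be $t\equiv-1$. The counter is
\[
\phi(t+1)=\xi(t)\wedge\chi(t),\qquad
\chi(t+1)=\phi(t)\vee\tau_k(t),\qquad
\xi(t+2^k)=\xi(t)\oplus\chi(t).
\]
The last relation is realized by an exclusive-or node followed by a chain of $2^k-1$ one-input nodes. The chain ends at $\xi$ and may contain any even number of inversions.

Now $\chi(t)=1$ when $2^k$ divides $t$, and otherwise $\chi(t)=\xi(t-2)\wedge\chi(t-2)$. This is the carry rule for adding one in binary. Thus, with $B=2^{k-1}$, the numbers
\[
W_j=\sum_{i=0}^{B-1}2^i\,\xi(2^kj+2i)
\]
satisfy $W_{j+1}\equiv W_j+1\pmod{2^B}$. An attractor of period $P$ has $W_{j+P}=W_j$, so $2^B$ divides $P$. Choose the least $k$ with $2^B\ge e^y$. The circuit then has $r=2^k+2k+2\asymp y$ nodes, of which $2k+3$ lie outside the chain.

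Fix an ordered list of $r$ distinct nodes, hold them, and reveal the others. By Eq.~(\ref{M}), with probability at least $1/2$ we have $u=M_r/N\le C\sqrt{r/N}\le1/2$. Given this, each chain node is nonconstant, with its predecessor as its only nonfrozen input, with probability $(1-u)^{K-1}/N$. The number of inversions is even with probability $1/2$. Each remaining node has exactly the required nonfrozen inputs and reduced function with probability at least $c/N^2$. The mean number of lists that realize the circuit is therefore at least
\[
\frac14\,\frac{N!}{(N-r)!\,N^r}\,\big(1-C\sqrt{r/N}\big)^{Kr}\Big(\frac cN\Big)^{2k+3}
\ge\exp\big(-Cr^{3/2}/\sqrt N-C\ln^2N\big).
\]
For such a list all held nodes are nonconstant, so holding them has not changed the frozen set. The chain can then be recovered by following arrows from $\xi$, and a realization contains at most $N^{2k+4}=e^{O(\ln^2N)}$ such lists. Dividing by this number proves the lower bound in Eq.~(\ref{tail}).

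Taking $y$ to be a small multiple of $q^2N$ gives $\E L_{\min}^q\ge\exp(qy-Cy^{3/2}/\sqrt N)\ge e^{cq^3N}$. The proof of the upper tail bound did not use $y\le cN$, and it gives $\Pr(L_{\max}\ge e^y)\le e^{-2qy}$ for all $y\ge Cq^2N$. Integrating over $y$ completes the proof of Eq.~(\ref{mean}).

\medskip

Both results distinguish these networks from critical $K=1$ networks, which are often used as a model of their relevant part. For $K=1$ one has $\Pr(R=r)=(r/N)\prod_{i<r}(1-i/N)$ \cite{fk}, which initially increases with $r$, in contrast to Eq.~(\ref{mono}). A single even loop then shows that $\Pr(L_{\max}=\ell)\ge c/N$ for every $\ell\le\sqrt N$, whereas $\Pr(L_{\max}=1)\le\sum_r(r/N)2^{-r}/r!<1/N$. So for $K=1$ the distribution does not decay in this range. The mean period $\exp(N^{1/3+o(1)})$ for $K=1$ is also far smaller than the mean in Eq.~(\ref{mean}).

Our results have three limitations. For $K\ge5$ the frozen core can no longer be obtained by starting from the constant functions \cite{md}, and our proof does not apply. Equation~(\ref{main}) does not cover attractors weighted by basin size, a weighting that Ref.~\cite{gb} also avoids, although Eqs.~(\ref{tail}) and (\ref{mean}) do. We have also not determined the distribution between the ranges of Eqs.~(\ref{main}) and (\ref{tail}).

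In summary, the exponent $-1$ is correct for critical networks with two, three or four inputs: by Eq.~(\ref{power}), the binned density is $N^{-1/3}L^{-1+o(1)}$ as $L$ grows. It is not a pure power law, and all periods below any fixed power of $N$ together have probability only $N^{-1/3+o(1)}$. The probability per bin rises from order $N^{-1/3}$ to order $(\ln N)^{-3/2}$ at $L=\exp[(\ln N)^2/18]$. Over this whole range complex components change the distribution by at most a constant factor, while in the far tail they make the mean period exponential in $N$.

\end{document}
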